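\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The non-differentiability set of solutions to the $\sigma_k$-Yamabe equation in the negative cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-12mm}

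\begin{abstract}
We study the set on which a conformally flat viscosity solution to the $\sigma_k$-Yamabe equation in the negative cone, $2\le k\le n$, is not differentiable. Without any regularity assumption, we prove that this set is $C^2$-rectifiable, that the solution has a second order expansion at $\Hn$-almost every point of it, and that the expansion satisfies the jump relation obtained by Duncan and Nguyen for piecewise regular solutions. We then show that minimality of singular hypersurfaces, known for $k=2$, fails for every $k\ge3$, and that for no $k$ does the gradient have a universal one-sided H\"older exponent.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge3$ and $2\le k\le n$. A positive function $w$ on $\Omega$ determines the metric $g=w^{-2}|dx|^2$, whose Schouten endomorphism is $A_w=w\nabla^2w-\frac12|\nabla w|^2I$. Our subject is the equation
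\begin{equation}\label{eq}
\sigma_k(-A_w)=1,\quad -A_w\in\Gamma_k^+\quad\text{in }\Omega,
\end{equation}
where $\sigma_j$ is the $j$th elementary symmetric function of the eigenvalues, and $\Gamma_j^+$ is the cone of symmetric matrices (of any given size) with $\sigma_1,\dots,\sigma_j>0$. A positive continuous $w$ is a \emph{viscosity solution} if the condition ``$-A_\psi\in\Gamma_k^+$ and $\sigma_k(-A_\psi)\ge1$'' holds wherever a $C^2$ function $\psi$ touches $w$ from below, and the condition ``$-A_\psi\in\Gamma_k^+$ and $\sigma_k(-A_\psi)>1$'' fails wherever $\psi$ touches $w$ from above. Such solutions are locally Lipschitz \cite{LNW,GLN}.\medskip

In general they are no better. Adding the condition $w=0$ on $\partial\Omega$ gives the $\sigma_k$-Loewner--Nirenberg problem, which Gonz\'alez, Li \& Nguyen \cite{GLN} solved uniquely on smooth bounded domains. Li \& Nguyen \cite{LN} found that on an annulus the gradient of the solution jumps across a sphere and is $C^{1/k}$ on either side, and Li, Nguyen \& Xiong \cite{LNX} proved that the solution is not $C^1$ when $\partial\Omega$ is disconnected. See Fang \& Gursky \cite{FG} for further topological obstructions. In the other direction, J.~Wu \cite{Wu} proved smoothness outside a closed null set when $k>n/2$, and W.~Wu \& Zhou \cite{WZ} proved interior smoothness on bounded convex domains.\medskip

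The work closest to ours is that of Duncan \& Nguyen \cite{DN}. In their terminology, $w$ admits a \emph{hypersurface $\Sigma$ of singular points} in a ball if $\Sigma$ is a smooth hypersurface dividing the ball in two, $w$ is $C^2$ off $\Sigma$ and $C^1$ up to $\Sigma$ from each side but nowhere $C^1$ across it, and $w_0=w|_\Sigma$ is $C^2$. Let $\nu$ be a unit normal, and let $\nabla_\nu w^+$ and $\nabla_\nu w^-$ be the normal derivatives on the side into which $\nu$ points and on the other side. Under these assumptions they proved that
\begin{equation}\label{DNrel}
-w_0(\nabla^2_\Sigma w_0-\alpha\II_\Sigma)+\tfrac12(|\nabla_\Sigma w_0|^2+\alpha^2)I\in\partial\Gamma_{k-1}^+\quad\text{for }\alpha=\nabla_\nu w^\pm,
\end{equation}
and that $\Sigma$ is minimal for $g$ if $k=2$. They asked about the geometry of $\Sigma$ for $k\ge3$, and stated the expectation that the one-sided $C^{1,1/k}$ regularity seen on annuli persists.\medskip

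A general solution is not known to satisfy these assumptions. We show that they can be dispensed with altogether, by means of the following pointwise notion.

\begin{defn}\label{ridge}
A point $x_0$ is a \emph{ridge point} of $w$ if, in some Cartesian coordinates $(x',x_n)$ centred at $x_0$,
\begin{equation}\label{exp}
w(x)=w(x_0)+\xi\cdot x'+\tfrac12Xx'\cdot x'+\min\{\alpha^+s,\alpha^-s\}+o(|x'|^2+|x_n|),
\end{equation}
where $s=x_n-\frac12\II x'\cdot x'$, $\xi\in\R^{n-1}$, $X$ and $\II$ are symmetric matrices and $\alpha^+<\alpha^-$. At such a point we put $\nu=e_n$ and
\[
T_\alpha=-w(x_0)(X-\alpha\II)+\tfrac12(|\xi|^2+\alpha^2)I .
\]
\end{defn}

The normal line is determined by $w$, and so are the coefficients once the coordinates are chosen. Our main result is the following.

\begin{thm}\label{A}
Let $2\le k\le n$, let $w$ be any viscosity solution to \eqref{eq}, and let $S$ be the set of points at which $w$ is not differentiable.
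\begin{enumerate}[(i)]
\item Up to an $\Hn$-null set, $S$ consists of ridge points and is covered by countably many $C^2$ hypersurfaces.
\item At every ridge point,
\[
T_{\alpha^\pm}\in\partial\Gamma_{k-1}^+\qquad\text{and}\qquad T_\alpha\notin\Gamma_{k-1}^+\ \text{ for all }\alpha\in[\alpha^+,\alpha^-].
\]
\item Let $\Sigma$ be any $C^2$ hypersurface. At $\Hn$-a.e.\ point of $S\cap\Sigma$, the vector $\nu$ is normal to $\Sigma$, the trace $w_0$ has a second order Taylor expansion, and
\[
(\xi,X,\II,\alpha^\pm)=(\nabla_\Sigma w_0,\nabla_\Sigma^2w_0,\II_\Sigma,\nabla_\nu w^\pm).
\]
In particular \eqref{DNrel} holds $\Hn$-a.e.\ on $S\cap\Sigma$.
\end{enumerate}
\end{thm}

In the setting of \cite{DN}, every point at which the normal derivative jumps is a ridge point, so part (ii) contains \cite[Theorem 1.2]{DN}. The main difficulty is part (i). For $k=n$ solutions are semiconcave, and the covering statement follows from Alberti's theorem \cite{Alb}. For $k<n$ no one-sided bound on the Hessian is available.\medskip

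We turn to the geometry of $S$. At a ridge point, the shape operators with respect to $\nu$ and the metric $g$ on the two sides are
\[
L^\pm=w(x_0)\II+\alpha^\pm I .
\]
On a hypersurface of singular points, minimality in the sense of \cite[Theorem 1.3]{DN} amounts to $\tr L^+<0<\tr L^-$.

\begin{thm}\label{B}
\begin{enumerate}[(i)]
\item At every ridge point of a viscosity solution to \eqref{eq}, neither $L^++L^-$ nor its negative belongs to $\Gamma_{k-1}^+$. In particular, if $k=2$ then $\Hn$-a.e.\ on $S$
\[
\tr L^+=-\tr L^-=-\tfrac{n-1}2(\alpha^--\alpha^+)<0 .
\]
\item For each $3\le k\le n$ there is a viscosity solution in a ball admitting a hypersurface $\Sigma$ of singular points, with $\Sigma$ and $w_0$ real analytic, on which both $L^+$ and $L^-$ belong to $\Gamma_{k-2}^+$. Moving $\Sigma$ in the direction $\nu$ decreases its $g$-area to first order.
\end{enumerate}
\end{thm}

Minimality is therefore special to $k=2$, and the index $k-1$ in part (i) cannot be lowered. Next we show that one-sided $C^{1,1/k}$ regularity fails.

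\begin{thm}\label{C}
Let $2\le k\le n$.
\begin{enumerate}[(i)]
\item For each $m\in\{5,9,13,\dots\}$ there is a viscosity solution to \eqref{eq} in a ball about the origin, admitting $\{x_n=0\}$ as a hypersurface of singular points, with
\[
\nabla_\nu w^\pm=\mp\big(1-|x_1|^{2/m}\big).
\]
Thus $w$ is not $C^{1,\gamma}$ up to the hypersurface, from either side, for any $\gamma>2/m$.
\item Let $r=(x_1^2+x_n^2)^{1/2}$. On some cylindrical shell $\{R_1<r<R_2\}\subset\R^n$ with $0<R_1<1<R_2<\infty$, the $\sigma_k$-Loewner--Nirenberg problem has a Lipschitz viscosity solution $w=w(r)$ which admits $\{r=1\}$ as a hypersurface of singular points and satisfies
\[
w'(r)\sim-c\,(r-1)^{\frac1{2k-2}}\quad\text{as }r\downarrow1,\qquad c>0 .
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Part (i) rules out every exponent, even for $k=2$. The trace $w_0$ in these examples is $C^2$ but not $C^3$, so there is no conflict with the formal expansion in \cite[Proposition 1.6]{DN}. In part (ii) the trace is constant and the exponent is below $1/k$ for all $k\ge3$. The examples in (i) are local and the domain in (ii) is unbounded; we do not decide the question for the Loewner--Nirenberg problem on smooth bounded domains.
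\end{rmk}

Finally, our method removes the restriction $k>n/2$ from the partial regularity theorem of \cite{Wu} on Euclidean domains. The range $k\le n/2$ was left open there.

\begin{thm}\label{D}
For $2\le k\le n$, every viscosity solution to \eqref{eq} is twice differentiable almost everywhere, and is smooth outside a relatively closed set of Lebesgue measure zero.
\end{thm}

Theorem \ref{D} is an analogue of results of Chaudhuri \& Trudinger \cite{CT} for $k$-convex functions with $k>n/2$, and of Shankar \& Yuan \cite{SY} for Hessian equations.\medskip

To prove Theorem \ref{A}(i) we construct supporting paraboloids at almost every point of $S$. For $k=2$ we slide paraboloids as in \cite{Cab,Sav}. For $k\ge3$ the equation is too degenerate for contact sets to be estimated in measure, so we estimate their projections instead. We combine this with the gradient estimate of Trudinger \& Wang \cite{TW} and an integral bound on minors of the Hessian, in the spirit of Fu \cite{Fu}. The local examples come from the Heinz--Lewy characteristic system \cite{Schulz}; its Cauchy problem was used to construct singular solutions of Monge--Amp\`ere equations in \cite{GJM}. Theorem \ref{C}(i) was suggested by the cusps that occur in the obstacle problem \cite{KN,Sch}.\medskip

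Section \ref{s2} contains the proofs of Theorems \ref{A} and \ref{D}, and Section \ref{s3} those of Theorems \ref{B} and \ref{C}.

\section{Proof of Theorems \ref{A} and \ref{D}}\label{s2}

We use the following standard facts \cite{CNS}. The cone $\Gamma_k^+$ is open and convex. Adding a nonnegative matrix preserves it and does not decrease $\sigma_k$. The restriction of a matrix in $\Gamma_k^+$ to a hyperplane lies in $\Gamma_{k-1}^+$. Conversely, if $T\in\Gamma_{k-1}^+$, then $\diag(T,\beta)$ lies in $\Gamma_k^+$ and has $\sigma_k>1$ for large $\beta$.

\subsection{The relation at a ridge point}

The first test function below, and the anisotropic scaling in the second half of the proof, are adapted from \cite[Lemmas 2.5 and 2.6]{DN}.

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Let $\alpha^+<\alpha<\alpha^-$ and $\ep,\beta>0$. Since $\min\{\alpha^+s,\alpha^-s\}\le\alpha s-c|s|$ with $c>0$, the function
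\[
\psi=w(0)+\xi\cdot x'+\tfrac12(X+\ep I)x'\cdot x'+\alpha s-\tfrac12\beta s^2
\]
touches $w$ from above at $0$. We have
\[
-A_\psi(0)=\diag\big(T_\alpha-\ep w(0)I,\ \beta w(0)+\tfrac12(|\xi|^2+\alpha^2)\big).
\]
If $T_\alpha\in\Gamma_{k-1}^+$, we reach a contradiction by taking $\ep$ small and $\beta$ large. Hence $T_\alpha\notin\Gamma_{k-1}^+$, and by continuity this holds on $[\alpha^+,\alpha^-]$.

Next let $w_r(y,t)=r^{-2}\big(w(ry,r^2t)-w(0)-r\xi\cdot y\big)$. By \eqref{exp}, as $r\to0$ these functions converge uniformly near $(0,\pm1)$ to $P=\frac12(X-\alpha^\pm\II)y\cdot y+\alpha^\pm t$. Thus $w_r-P+\ep(|y|^2+(t\mp1)^2)$ has local minima at points converging to $(0,\pm1)$. Scaling back gives functions $\psi_r$ touching $w$ from below at points tending to $0$. At these points $\nabla\psi_r\to(\xi,\alpha^\pm)$ and $\nabla^2_{x'}\psi_r=X-\alpha^\pm\II-2\ep I$. The restriction of $-A_{\psi_r}$ to $e_n^\perp$ lies in $\Gamma_{k-1}^+$. Letting $r\to0$ and then $\ep\to0$ gives $T_{\alpha^\pm}\in\overline{\Gamma_{k-1}^+}$.
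\end{proof}

\subsection{Preliminary lemmas}

The remaining statements are local, so we may assume that $w$ is Lipschitz with $\inf w>0$. Put
\[
v=\tfrac K2|x|^2-w,\qquad K=\operatorname{Lip}(w)^2/(2\inf w).
\]
If $\psi$ touches $v$ from above, then $\tilde\psi=\frac K2|x|^2-\psi$ touches $w$ from below, and at the contact point
\begin{equation}\label{conv}
-A_{\tilde\psi}=w(\nabla^2\psi-KI)+\tfrac12|\nabla\tilde\psi|^2I\le w\nabla^2\psi .
\end{equation}
Hence $\nabla^2\psi\in\Gamma_k^+$, so $v$ is $k$-convex in the sense of \cite{TW}. Its mollifications $v_\ep$ satisfy $\nabla^2v_\ep\in\overline{\Gamma_k^+}$ by \cite[Lemma 2.3]{TW}. It follows that restrictions of $v$ to hyperplanes are $(k-1)$-convex, and in particular subharmonic. Moreover $|\nabla^2v_\ep|\le\Delta v_\ep$, so $\nabla v\in BV_{\rm loc}$.

We say that a continuous function $u$ \emph{has property $P_j(a,\Lambda)$} if, whenever a quadratic polynomial $\psi$ with $\nabla^2\psi\ge-aI$ touches $u$ from below at an interior point, at most $j$ eigenvalues of $\nabla^2\psi$ exceed $\Lambda a$. Let $a_0=K+1/\inf w$. If $\psi$ touches $v$ from below, the identity in \eqref{conv} and the definition of solution give $\nabla^2\psi-a_0I\notin\Gamma_k^+$. The diagonal matrix with $k$ entries $\Lambda-1$ and $n-k$ entries $-2$ lies in $\Gamma_k^+$ for a large $\Lambda=\Lambda(n)\ge1$. Therefore
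\begin{equation}\label{Pv}
v\text{ has property }P_{k-1}(a,\Lambda)\text{ for every }a\ge a_0 .
\end{equation}

We quote two results. First, by \cite[Theorem 4.1]{TW}, a $j$-convex function $f$ on $B_2\subset\R^N$ satisfies
\begin{equation}\label{TW}
\|\nabla f\|_{L^q(B_1)}\le C\|f\|_{L^1(B_2)}\qquad\text{for }1\le q<\tfrac{Nj}{N-j}.
\end{equation}
(The assumption $f\le0$ made there is removed by subtracting $\sup_{B_{3/2}}f_+\le C\|f\|_{L^1(B_2)}$.) Second, if the distributional Hessian of $G\in L^1_{\rm loc}(\R^N)$ is a Radon measure, then for a.e.\ $y_0$ there is a quadratic polynomial $Q$ with
\begin{equation}\label{CZ}
Q(y_0)=G(y_0),\qquad\int_{B_r(y_0)}|G-Q|=o(r^{N+2});
\end{equation}
see \cite[\S6.1 and the proof of Alexandrov's theorem in \S6.4]{EG}.

\begin{lem}\label{sub}
Let $f$ be continuous near $0\in\R^N$ and subharmonic for some constant metric. If $f\le C_0|y|^2$ on a set of density one at $0$, then $f\le C|y|^2$ near $0$.
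\end{lem}

\begin{proof}
We may take the metric to be the standard one. Let $M(r)=r^{-2}\sup_{B_r}f_+$. The mean value inequality on balls $B_r(y)\subset B_{2r}$ gives $M(r)\le4C_0+\frac12M(2r)$ for small $r$. Hence $M$ is bounded.
\end{proof}

A polynomial $Q$ of degree at most two is the \emph{approximate Taylor polynomial} of $u$ at $y_0$ if $\{|u-Q|\le\ep|y-y_0|^2\}$ has density one at $y_0$ for every $\ep>0$. There is at most one such $Q$.

\begin{lem}\label{step}
Let $u$ be bounded and continuous on a ball, and suppose that $u$ can be touched from below by a quadratic polynomial at each point of a set $E$. Then at a.e.\ $y_0\in E$, $u$ has an approximate Taylor polynomial $Q$, and $u\ge Q-o(|y-y_0|^2)$. Moreover, up to a null set, $E$ is covered by countably many sets on each of which $u$ agrees with a $C^2$ function.
\end{lem}

\begin{proof}
Let $u^i+i|y|^2$ be the convex envelope of $u+i|y|^2$. Then $u^i\le u$, and the sets $\{u^i=u\}$, $i\in\mathbb N$, cover $E$. The first claim holds at each density point of $\{u^i=u\}$ at which $u^i$ is twice differentiable, hence a.e.\ by Alexandrov's theorem. The second holds because a convex function agrees with a $C^2$ function outside a set of arbitrarily small measure \cite{Alb}.
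\end{proof}

For $A\subset\R^N$ and $0\le j<N$, let $|A|_j$ be the largest outer measure of the projections of $A$ onto the $(N-j)$-dimensional coordinate planes. This set function is countably subadditive, and $|A|_0$ is Lebesgue outer measure.

\begin{lem}\label{proj}
Let $1\le j<N$ and $q>j$. If $f\ge0$ is Lipschitz on $[-2,2]^N$ with $\|\nabla f\|_{L^q}\le C_0$, then $|\{f\ge1\}|_j\le C\|f\|_{L^1}^{1-j/q}$, where $C=C(N,j,q,C_0)$.
\end{lem}

\begin{proof}
We may assume $0<\ep:=\|f\|_{L^1}\le1$. Fix a coordinate projection and $M\ge1$. The fibres $\Pi$ with $\|\nabla f\|_{L^q(\Pi)}>M$ form a set of measure at most $CM^{-q}$. If any other fibre meets $\{f\ge1\}$, Morrey's inequality gives $f\ge\frac12$ on a $j$-dimensional cube in $\Pi$ of side $cM^{-q/(q-j)}$. These fibres therefore form a set of measure at most $C\ep M^{qj/(q-j)}$. Now take $M^{-q}=\ep^{1-j/q}$.
\end{proof}

\begin{lem}\label{abp}
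Let $0\le j<N$, and let $u\in C(\overline{B_2})$ have property $P_j(a,\Lambda)$. Let $Z$ be a ball of radius $\frac1{10}$, and let $A$ be the set of points at which $u+\frac a2|\cdot-z|^2$ attains its minimum over $\overline{B_2}$ for some $z\in Z$. If $A\subset B_2$, then $|A|_j\ge c(N,\Lambda)>0$.
\end{lem}

\begin{proof}
Let $U=\frac12|y|^2+u/a$, and consider the convex function $\Psi(z)=\max_{y\in\overline{B_2}}(z\cdot y-U(y))$. Suppose that $\Psi$ is twice differentiable at $z\in Z$, and put $y=\nabla\Psi(z)$, $H=\nabla^2\Psi(z)$ and $H_\ep=H+\ep I$. Then $y$ is the maximiser, so $y\in A$. For small $\eta$ and $\omega=H_\ep^{-1}\eta$,
\[
U(y+\eta)\ge(z+\omega)\cdot(y+\eta)-\Psi(z+\omega)\ge U(y)+z\cdot\eta+\tfrac12H_\ep^{-1}\eta\cdot\eta .
\]
Thus $u$ is touched from below at $y$ by a polynomial with Hessian $a(H_\ep^{-1}-I)\ge-aI$. Applying $P_j(a,\Lambda)$ and letting $\ep\to0$, we find that at least $N-j$ eigenvalues of $H\ge0$ are at least $(1+\Lambda)^{-1}$. Hence some principal minor of $H$ of order $N-j$ is at least $c$.

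Consequently there is a set $\mathcal I$ of $N-j$ indices such that $\det(\nabla^2\Psi)_{\mathcal{II}}\ge c$ on a Borel subset of $Z$ of measure at least $c$. By Fubini's theorem, some translate of the coordinate plane $\R^{\mathcal I}$ meets this subset in a set $Z'$ of $(N-j)$-dimensional measure at least $c$. The restriction of $\Psi$ to this translate is convex, and its gradient maps $Z'$ into the projection of $A$ onto $\R^{\mathcal I}$. The Monge--Amp\`ere measure of a convex function dominates the determinant of its pointwise Hessian, so the image has measure at least $\int_{Z'}\det(\nabla^2\Psi)_{\mathcal{II}}\ge c^2$.
\end{proof}

\begin{lem}\label{low}
Let $1\le j<N$. Let $u$ be continuous near $0\in\R^N$, with $u(0)=0$, and have property $P_j(a,\Lambda)$ for all $a\ge a_0$. Suppose there are $C,\theta>0$ such that
\begin{equation}\label{small}
\big|\{y\in B_2:u(ry)\le-\lambda r^2\}\big|_j\le C\lambda^{-\theta}\quad\text{for all }\lambda\ge1\text{ and all small }r .
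\end{equation}
Then $u\ge-C'|y|^2$ near $0$.
\end{lem}

\begin{proof}
Let $D(r)=-r^{-2}\min_{\overline{B_r}}u\ge0$. Suppose that $D=D(r)\ge\max\{2,a_0,\frac12D(2r)\}$. The function $\tilde u(y)=u(ry)/(Dr^2)$ has property $P_j(100,\Lambda)$, satisfies $\tilde u\ge-8$ on $\overline{B_2}$, and equals $-1$ at some $y_0\in\overline{B_1}$. For $z\in B_{1/10}(y_0)$, the function $\tilde u+50|\cdot-z|^2$ is at most $-\frac12$ at $y_0$ and is positive on $\partial B_2$. Its minimum points are therefore interior and lie in $\{\tilde u\le-\frac12\}$. Lemma \ref{abp} and \eqref{small} give $c\le CD^{-\theta}$.

It follows that $D(r)\le\max\{D_0,\frac12D(2r)\}$ for a constant $D_0$ and all small $r$. Hence $D$ is bounded.
\end{proof}

\subsection{Supporting paraboloids along the jump set}\label{s23}

Let $\mathcal J$ be the approximate jump set of $\nabla v$, with normal $\nu$ and one-sided limits $\eta^\pm$. At a Lebesgue point of $\nabla v$, the Lipschitz function $v$ is differentiable. The Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP} therefore gives $\Hn(S\setminus\mathcal J)=0$, and shows that $\mathcal J$ is covered up to a null set by countably many $C^1$ hypersurfaces. On any $C^1$ hypersurface $\Sigma$, the vector $\nu$ is normal to $\Sigma$ at a.e.\ point of $\mathcal J\cap\Sigma$.

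At $x\in\mathcal J$, the blow-up of $v$ is continuous, subharmonic and linear on each side of $\nu^\perp$. Hence $\eta^+-\eta^-$ is a positive multiple of $\nu$, and
\begin{equation}\label{wedge}
v(x+y)=v(x)+\max\{\eta^+\cdot y,\eta^-\cdot y\}+o(|y|).
\end{equation}

It thus suffices to work on one $C^1$ graph $\Sigma=\{x_n=\phi(x'):x'\in B'\}\Subset\Omega$, where $B'$ is a ball in $\R^N$, $N=n-1$, and $|\nabla\phi|\le\frac1{10}$. Let $E_*$ be the set of $x'$ for which $(x',\phi(x'))\in\mathcal J$ and $\nu$ is normal to $\Sigma$. We orient $\nu$ upwards and put
\[
p^\pm=\eta^\pm\cdot e_n,\qquad v_0(x')=v(x',\phi(x')).
\]
Then $p^-<p^+$ are the one-sided derivatives of $v(x',\cdot)$ at $\phi(x')$.

Given rational numbers $p_1<p_2$, $t_0$ and a small rational $\delta>0$, let $E$ be the set of $x'\in E_*$ such that $|\phi(x')-t_0|\le\delta/4$ and
\begin{equation}\label{piece}
\partial_nv(x',\cdot)\le p_1\ \text{ a.e.\ on }(t_0-\delta,\phi(x')),\qquad
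\partial_nv(x',\cdot)\ge p_2\ \text{ a.e.\ on }(\phi(x'),t_0+\delta).
\end{equation}
We call these countably many Borel sets \emph{pieces}. For a.e.\ $x'$, the function $\partial_nv(x',\cdot)$ has locally bounded variation \cite[Theorem 3.103]{AFP}, and so has one-sided essential limits. Hence a.e.\ $x'\in E_*$ belongs to a piece with parameters $p_1,p_2$ whenever these are rational and $p^-(x')<p_1<p_2<p^+(x')$.

For a fixed piece and $p\in(p_1,p_2)$, define
\[
u_p(x')=\min_{|t-t_0|\le\delta/2}\big(v(x',t)-pt\big).
\]
For $x'\in E$ the only minimiser is $t=\phi(x')$. Therefore
\begin{equation}\label{onE}
u_p=v_0-p\phi\quad\text{on }E,
\end{equation}
and the minimisers for $y'$ tend to $\phi(x')$ as $y'\to x'\in E$.

\begin{prop}\label{key}
For every piece $E$ and every $p\in(p_1,p_2)$, the function $u_p$ can be touched from below by a quadratic polynomial at a.e.\ point of $E$.
\end{prop}

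For $k=n$ this is clear, since $v$ is convex and has a supporting plane of each slope in $[\eta^-,\eta^+]$. We treat the other cases in turn.

\begin{proof}[Proof of Proposition \ref{key} for $k=2$]
Fix an interval $(\bar p-c,\bar p+c)\subset(p_1,p_2)$. Call $x'$ \emph{good} if $v$ is touched from below at $(x',\phi(x'))$ by a function $\psi(y')+\hat py_n$, with $\psi$ quadratic and $|\hat p-\bar p|<c$. The good points form a $\sigma$-compact set. It suffices to show that a.e.\ point of $E$ is good. Indeed, we may then use one interval on each side of $p$ and take a convex combination of the two test functions to achieve $\hat p=p$. The resulting $\psi$ touches $u_p$ from below.

Suppose instead that the points of $E$ that are not good have a density point among them. Translate so that the corresponding point of $\Sigma$ is the origin. Let $\nu$ be the normal there, and let $\eta$ be the point of the segment $(\eta^-,\eta^+)$ with $\eta\cdot e_n=\bar p$. By \eqref{wedge}, $v(y)-v(0)-\eta\cdot y$ is at least $c'|y\cdot\nu|-o(|y|)$ for some $c'>0$, and is $o(|y|)$ on $\nu^\perp$. Fix $\ep>0$ with $8\Lambda\ep<\min\{c,c'\}$. For small $r$ put $a=\ep/r$, $\beta=4\Lambda a$ and
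\[
u(y')=\min_{|y_n|\le r}\Big(v(y)-v(0)-\eta\cdot y-\tfrac\beta2(y\cdot\nu)^2\Big),\qquad|y'|\le2r .
\]
In this cylinder $|y\cdot\nu|\le2r$, so $\frac\beta2(y\cdot\nu)^2\le\frac{c'}2|y\cdot\nu|$. On its top and bottom, $|y\cdot\nu|\ge r/2$. Hence $\sup|u|=o(r)$, and the minimum is attained in $|y_n|<r$.

We claim that $u$ has property $P_0(a,4\Lambda)$. If a quadratic $\psi$ with $\nabla^2\psi\ge-aI$ touches $u$ from below, then $v$ is touched from below by a polynomial with Hessian $\diag(\nabla^2\psi,0)+\beta\,\nu\otimes\nu$. Suppose that $\nabla^2\psi$ has an eigenvalue above $\beta$, with unit eigenvector $e\perp e_n$. Then this Hessian is at least $\beta(e\otimes e+\nu\otimes\nu)-aI$. Since $|e\cdot\nu|\le\frac1{10}$, it has two eigenvalues at least $\frac9{10}\beta-a>\Lambda a$, contrary to \eqref{Pv}. This proves the claim.

Apply Lemma \ref{abp} with $j=0$ and $Z=B_{1/10}$ to the function $u(r\,\cdot)/r$, which has property $P_0(\ep,4\Lambda)$ and tends to zero uniformly. We find that $u$ is touched from below by paraboloids on a fixed fraction of $\{|y'|<2r\}$. For small $r$, some contact point $x'$ thus lies in $E$ and is not good.

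The $y_n$-derivative of $\frac\beta2(y\cdot\nu)^2$ is at most $2\beta r<c$ in absolute value. So by \eqref{piece}, the minimum defining $u(x')$ is attained at $y_n=\phi(x')$. Replacing the convex function $\frac\beta2(y\cdot\nu)^2$ by its tangent plane at $(x',\phi(x'))$ shows that $x'$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $3\le k<n$]
\textbf{Step 1:} We construct $G_p\le u_p$, with equality on $E$, such that $\nabla^2G_p$ is a Radon measure.

Take $t_0=0$. Let $\chi\in C_c^\infty(-\delta,\delta)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-\delta/2,\delta/2]$. Let $\Phi$ be smooth and convex, with $\Phi(z)=0$ for $z\le p_1$ and $\Phi(z)=z-p$ for $z\ge p_2$. Then $\Phi(z)\ge(z-p)_+$. Denoting derivatives by subscripts, set
\[
G_p(x')=-\int_0^\delta\chi'(t)\big(v(x',t)-pt\big)\,dt-\int_{-\delta}^\delta\chi(t)\,\Phi(v_n(x',t))\,dt .
\]
For $|s|\le\delta/2$,
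\[
v(x',s)-ps=-\int_0^\delta\chi'(v-pt)\,dt-\int_s^\delta\chi\,(v_n-p)\,dt\ge G_p(x').
\]
By \eqref{piece}, equality holds if $x'\in E$ and $s=\phi(x')$.

For smooth $v$ and $a,b<n$, an integration by parts gives
\begin{equation}\label{minor}
\partial_{ab}\int\chi\,\Phi(v_n)\,dt=\int\chi\,\Phi''(v_n)\,(v_{an}v_{bn}-v_{ab}v_{nn})\,dt-\int\chi'\,\Phi'(v_n)\,v_{ab}\,dt .
\end{equation}
Let a matrix in $\overline{\Gamma_3^+}$ have largest eigenvalue $\lambda_1$, and let $\lambda'$ be the vector of its other eigenvalues. Then $\sigma_1(\lambda'),\sigma_2(\lambda')\ge0$, so $|\lambda'|\le\sigma_1(\lambda')\le(n-1)\lambda_1$ and
\[
\sigma_2=\lambda_1\sigma_1(\lambda')+\sigma_2(\lambda')\ge\lambda_1|\lambda'| .
\]
Thus all products of two eigenvalues with distinct indices are bounded by $C\sigma_2$, and hence so are all $2\times2$ minors.

This applies to $\nabla^2v_\ep$. Moreover $\sigma_2(\nabla^2v_\ep)\ge0$ is bounded in $L^1_{\rm loc}$, because
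\[
2\sigma_2(\nabla^2v_\ep)=\operatorname{div}(\Delta v_\ep\nabla v_\ep-\nabla^2v_\ep\nabla v_\ep)
\]
and the vector field on the right is bounded in $L^1_{\rm loc}$. By \eqref{minor}, the functions $G_p$ formed with $v_\ep$ have Hessians bounded in $L^1_{\rm loc}$. They converge to $G_p$ in $L^1_{\rm loc}$, which completes Step 1.\medskip

\noindent\textbf{Step 2:} We estimate $v$ on hyperplanes near a typical point.

Choose $c\in(0,1)$ with $p\pm c\in(p_1,p_2)$, and write $G_\pm=G_{p\pm c}$. Almost every point of $E$ is a density point of $E$ at which \eqref{CZ} holds for both $G_\pm$. Fix such a point, and translate so that the corresponding point of $\Sigma$ is the origin. Constants may depend on this point. Let $\ell_\pm$ be the affine parts of the polynomials in \eqref{CZ}, and let $\mathcal E=|G_+-\ell_+|+|G_--\ell_-|$. Then
\begin{equation}\label{err}
\int_{B_r}\mathcal E\le Cr^{N+2}\ \text{ for small }r,\qquad\mathcal E\le C|y'|^2\ \text{ on a set of density one at }0 .
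\end{equation}
Define affine functions $\mathcal L$ and $t$ on $\R^n$ by
\[
\ell_\pm(y')+(p\pm c)y_n=\mathcal L(y)\pm c\,t(y).
\]
Then $t(0)=0$, and we may use $(y',t)$ as coordinates. Put $f(y',t)=(v-\mathcal L)(y)$. This function is Lipschitz, and each $f(\cdot,t)$ is $(k-1)$-convex for one fixed constant metric on $\R^N$. By Step 1,
\begin{equation}\label{flow}
f(y',t)\ge c|t|-\mathcal E(y')\quad\text{near the origin}.
\end{equation}

At the point of $\Sigma$ above $y'\in E$, the equality in Step 1 gives $|f\mp ct|\le\mathcal E$ for both signs. So $|f|+|t|\le C\mathcal E$ there, and hence $f(y',0)\le C\mathcal E(y')$ on $E$. By \eqref{err} and Lemma \ref{sub}, $f(y',0)\le C|y'|^2$ near $0$. Together with the Lipschitz bound and \eqref{flow}, this gives
\[
\int_{B_r}|f(\cdot,t)|\le Cr^N(r^2+|t|).
\]
Let $j=k-1<N$ and fix $q\in(j,\frac{Nj}{N-j})$. From \eqref{TW} we obtain, for small $r$ and $|t|$,
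\begin{equation}\label{grad}
\big\|\nabla[f(r\,\cdot,t)]\big\|_{L^q([-2,2]^N)}\le C(r^2+|t|).
\end{equation}

\noindent\textbf{Step 3:} We apply Lemma \ref{low} to $u=u_p-\frac12(\ell_++\ell_-)$.

Near $0$ we have $u(y')=\min_tf(y',t)$, the minimum being attained at a small value of $t$, and $u(0)=0$. If $\psi$ touches $u$ from below, then $\psi(y')+\mathcal L$ touches $v$ from below. Hence $u$ inherits property $P_j(a,\Lambda)$ from \eqref{Pv}. It remains to check \eqref{small}.

Let $\lambda\ge1$ and $\mu=\lambda r^2$. Fix $\omega>0$ with $\omega\|\partial_tf\|_\infty\le c/2$, and consider the heights
\[
t_i=\operatorname{sgn}(i)\,\mu\big((1+\omega)^{|i|}-1\big),\qquad i\in\mathbb Z .
\]
Every $t$ satisfies $|t-t_i|\le\omega(\mu+|t_i|)$ for some $i$ with $|t_i|\le|t|$. If in addition $f(ry,t)\le-\mu$, then
\[
f_i(y):=\frac{2\big(c|t_i|-f(ry,t_i)\big)_+}{c(\mu+|t_i|)}\ge1 .
\]
Only those $i$ for which $|t_i|$ is small are needed. For these, \eqref{grad} gives $\|\nabla f_i\|_{L^q}\le C$ on $[-2,2]^N$, while \eqref{flow} and \eqref{err} give
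\[
\|f_i\|_{L^1}\le\frac{Cr^2}{\mu+|t_i|}=C\lambda^{-1}(1+\omega)^{-|i|}.
\]
Applying Lemma \ref{proj} and summing over $i$ yields \eqref{small} with $\theta=1-j/q$. By Lemma \ref{low}, $u\ge-C|y'|^2$ near $0$, as required.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{A}(i) and (iii)]
We keep the notation of Section \ref{s23}. On a piece, \eqref{onE} expresses $\phi$ as a linear combination of two functions $u_p$. By Proposition \ref{key} and Lemma \ref{step}, $\phi$ agrees with $C^2$ functions on countably many sets covering almost all of $E_*$. This proves the covering statement in (i).

For rational $a^-<a^+$ and $\delta>0$, let $F(a^-,a^+,\delta)$ be the closed set of $y'$ such that
\[
v(y',\phi(y')+t)\le v_0(y')+\max\{a^-t,a^+t\}\quad\text{for }|t|\le\delta .
\]
After discarding a null set, we may fix a point of $E_*$ with the following properties. It belongs to pieces with all the parameters $p_1,p_2$ described after \eqref{piece}. It is a density point of every piece and every set $F(a^-,a^+,\delta)$ containing it. Finally, in every piece containing it, the first conclusion of Lemma \ref{step} holds there for all $u_p$ with $p\in(p_1,p_2)$ rational. We take the corresponding point of $\Sigma$ as the origin and write $p^\pm=p^\pm(0)$.

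Using \eqref{onE} for two values of $p$, we see that $v_0$ and $\phi$ have approximate Taylor polynomials $Q$ and $\varphi$ at $0$. That of $u_p$ is then $Q-p\varphi$. Put
\[
s=y_n-\varphi(y'),\qquad W=Q(y')+\max\{p^+s,p^-s\}.
\]

\noindent\textit{Claim:} $v=W+o(|y'|^2+|s|)$.\medskip

For each rational $p\in(p^-,p^+)$, Lemma \ref{step} gives $v(y)\ge u_p(y')+py_n\ge Q+ps-o(|y'|^2)$ near the origin. Taking $p$ close to $p^+$ and to $p^-$ proves the lower bound.

For the upper bound, fix $\ep\in(0,1)$ and rational $a^\pm$ with $0<\pm(a^\pm-p^\pm)<\ep$. Then $0\in F(a^-,a^+,\delta)$ for some $\delta$. Hence there is a set $F$ of density one at $0$ such that
\begin{equation}\label{up}
v\le W+C\ep(|y'|^2+|s|)\quad\text{for }y'\in F\text{ and }|y|\text{ small}.
\end{equation}
Let $Q_1$ and $\varphi_1$ be the affine parts of $Q$ and $\varphi$. Let $f(y',t)$ and $\widetilde W(y',t)$ be the values of $v-Q_1$ and $W-Q_1$ at the point $(y',\varphi_1(y')+t)$. Then $|\widetilde W|\le C(|y'|^2+|t|)$ and $|\nabla_{y'}\widetilde W|\le C|y'|$. Each $f(\cdot,t)$ is subharmonic for a fixed constant metric. So \eqref{up}, Lemma \ref{sub} and the Lipschitz bound give $f\le C(|y'|^2+|t|)$ near the origin.

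Let $r=|y'|>0$, and apply the mean value inequality to $f(\cdot,t)$ on the metric ball of radius $\ep r$ about $y'$. We use \eqref{up} on $F$ and the last bound off $F$. This gives
\[
f(y',t)\le\widetilde W(y',t)+C(r^2+|t|)\Big(\ep+\frac{|B_{2r}\setminus F|}{(\ep r)^N}\Big).
\]
The fraction tends to zero with $r$. Since $\ep$ is arbitrary and $r^2+|t|$ is comparable to $|y'|^2+|s|$, the Claim follows.\medskip

By the Claim, $w=\min\{P^+,P^-\}+o(|y|^2+|y\cdot\nu|)$ for two quadratic polynomials $P^\pm$. They agree exactly on the graph of $\varphi$, and $\nabla P^-(0)-\nabla P^+(0)$ is a positive multiple of $\nu$. Rotate $\nu$ to $e_n$ and absorb the monomials $x_ix_n$ into the error. The result is \eqref{exp}, with $\II$ the second fundamental form of the graph of $\varphi$ at the origin. This proves (i).

If $\Sigma$ is $C^2$, then $\varphi$ is the Taylor polynomial of $\phi$, so $\II=\II_\Sigma$. Restricting \eqref{exp} to $\Sigma$ and to the normal line gives (iii).
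\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
At a.e.\ point, which we take as the origin, \eqref{CZ} holds for $v$ with some polynomial $Q$. Let $u$ be $v$ minus the affine part of $Q$, and fix $q\in(k-1,\frac{nk}{n-k})$. By \eqref{CZ} and \eqref{TW}, the function $(\lambda r^2)^{-1}(-u(r\,\cdot))_+$ has $W^{1,q}$ norm at most $C/\lambda$ on $[-2,2]^n$. Lemma \ref{proj} gives \eqref{small} with $N=n$ and $j=k-1$. By \eqref{Pv} and Lemma \ref{low}, $v$ is touched from below by a paraboloid at the origin.

This holds a.e., so Lemma \ref{step} gives $v\ge Q-o(|y|^2)$ at a.e.\ point. On the other hand, the mean value inequality on $B_{\ep|y|}(y)$ and \eqref{CZ} give
\[
v(y)\le Q(y)+C\ep^2|y|^2+\ep^{-n}o(|y|^2).
\]
Thus $w$ has a second order Taylor expansion a.e. Wu \cite{Wu} has shown, using Savin's theorem \cite{Sav}, that for any $k$ a Lipschitz viscosity solution is smooth near each point where it has such an expansion. This completes the proof.
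\end{proof}

\section{Proof of Theorems \ref{B} and \ref{C}}\label{s3}

\subsection{Solutions depending on two variables}

Our examples depend only on $(x,y)=(x_1,x_n)$. Put
\[
c_i=\binom{n-2}{k-i},\qquad b=1+\frac{c_1}{c_2}=\frac{n-1}{k-1},\qquad c_*=\frac{c_1^2-c_0c_2}{c_2^2}\ge0,\qquad\tau=\tfrac12|\nabla w|^2 .
\]
Let $\nabla^2w$ now denote the $2\times2$ Hessian, and set $M=\tau I-w\nabla^2w$ and $B=b\tau I-w\nabla^2w$. Then $-A_w=\diag(M,\tau I_{n-2})$ up to a reordering of coordinates, and
\[
\sigma_k(-A_w)=c_2\tau^{k-2}\det M+c_1\tau^{k-1}\tr M+c_0\tau^k=c_2\tau^{k-2}(\det B-c_*\tau^2).
\]
Hence $w$ solves \eqref{eq} wherever
\begin{equation}\label{MA}
\tau>0,\qquad B>0,\qquad\det B=\mathcal K(\tau):=c_2^{-1}\tau^{2-k}+c_*\tau^2 .
\end{equation}
The cone condition holds because adding positive multiples of $I$ to $M$ keeps $\sigma_k$ positive and eventually makes the matrix positive definite.

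Let $\Sigma$ be the product of a smooth plane curve with $\R^{n-2}$, and let $H$ be the curvature of the curve with respect to $\nu$. With primes denoting arclength derivatives, put
\[
\mathcal P(\alpha)=-w_0(w_0''-\alpha H)+\tfrac b2(w_0'^2+\alpha^2).
\]

\begin{lem}\label{glue}
Suppose that $w>0$ is continuous, is $C^1$ up to $\Sigma$ from each side, and is a $C^2$ solution of \eqref{MA} off $\Sigma$. Suppose also that $w_0\in C^2$, and that $\alpha^\pm=\nabla_\nu w^\pm$ are the roots of $\mathcal P$, with $\alpha^+<\alpha^-$. Then $w$ is a viscosity solution to \eqref{eq}.
\end{lem}

\begin{proof}
No $C^2$ function touches $w$ from below on $\Sigma$. If $\psi$ touches $w$ from above at a point of $\Sigma$, then $\alpha=\nabla_\nu\psi\in[\alpha^+,\alpha^-]$, and the restriction of $-A_\psi$ to the tangent space is at most $T_\alpha$. With $\tau=\frac12(w_0'^2+\alpha^2)$, we compute $\sigma_{k-1}(T_\alpha)=c_2\tau^{k-2}\mathcal P(\alpha)\le0$. Therefore $-A_\psi\notin\Gamma_k^+$.
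\end{proof}

To solve \eqref{MA} we use the characteristic system for a map $Z=(x,y,p,q,w)$ of $\zeta=s+it$. Set $\tau=\frac12(p^2+q^2)$, $\gamma=b\tau/w$ and $\kappa=\sqrt{\mathcal K(\tau)}/w$. The system is
\begin{equation}\label{HL}
\begin{aligned}
\kappa x_t&=q_s-\gamma y_s,&\qquad\kappa y_t&=\gamma x_s-p_s,\\
p_t&=\gamma x_t+\kappa y_s,&q_t&=\gamma y_t-\kappa x_s,\qquad w_t=px_t+qy_t .
\end{aligned}
\end{equation}
By the Cauchy--Kovalevskaya theorem, it has a unique analytic solution near $\zeta=0$ for any analytic data on $\{t=0\}$ with $w,\tau>0$. The equations imply $(w_s-px_s-qy_s)_t=0$. Our data will satisfy $w_s=px_s+qy_s$, so \eqref{HL} is equivalent to
\[
dw=p\,dx+q\,dy,\qquad\gamma\,dx-dp=-\kappa\,{*dy},\qquad\gamma\,dy-dq=\kappa\,{*dx},
\]
where $*ds=dt$ and $*dt=-ds$. In particular, solutions pull back to solutions under holomorphic maps.

Write $\{f,g\}=f_sg_t-f_tg_s$, let $J=\{x,y\}$, and let $D$ be the Jacobian matrix of $(x,y)$. Where $J>0$, we may locally regard $w$ as a function of $(x,y)$, with gradient $(p,q)$. The system then reads
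\[
\gamma I-\nabla^2w=\kappa J(DD^{T})^{-1}.
\]
Thus \emph{$w$ solves \eqref{MA} wherever $J>0$}. Eliminating $p$ from \eqref{HL} also gives
\begin{equation}\label{yeq}
(\kappa y_s)_s+(\kappa y_t)_t=\{x,\gamma\}.
\end{equation}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}[Proof of (i)]
By the definition of $T_\alpha$,
\[
T_{\alpha^-}-T_{\alpha^+}=\tfrac12(\alpha^--\alpha^+)(L^++L^-).
\]
Both $T_{\alpha^\pm}$ lie in $\partial\Gamma_{k-1}^+$ by Theorem \ref{A}. Since $\overline{\Gamma_{k-1}^+}+\Gamma_{k-1}^+\subset\Gamma_{k-1}^+$, neither $L^++L^-$ nor its negative lies in $\Gamma_{k-1}^+$. For $k=2$ this says that $\tr(L^++L^-)=0$, and the last formula follows from $L^--L^+=(\alpha^--\alpha^+)I$.
\end{proof}

\begin{proof}[Proof of (ii)]
Take the unit circle $(x,y)=(\sin s,\cos s)$ with $\nu$ the outward normal, so that $H=-1$. Fix $h\in(0,1)$ and let $w_0=b+\frac14(h^2-1)s^2$. At $s=0$ we have $\mathcal P(\alpha)=\frac b2((\alpha-1)^2-h^2)$. So $\mathcal P$ has roots $\alpha^\pm(s)$ which are analytic and even in $s$, with $\alpha^\pm(0)=1\mp h$.

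For each sign, solve \eqref{HL} with this curve, $w=w_0$ and $(p,q)=w_0'(x_s,y_s)+\alpha^\pm\nu$ as data. On $\{t=0\}$,
\[
\kappa J=\gamma-x_sp_s-y_sq_s=\mathcal P(\alpha^\pm)/w_0=0 .
\]
At $\zeta=0$ we have $x_s=1$ and $y_s=p=q_s=0$. It follows that $x_t=y_t=w_t=0$, $q_t=-\kappa$ and $\gamma_t=-\kappa\alpha^\pm$ there. By \eqref{yeq}, $y_{ss}+y_{tt}=-\alpha^\pm$, so that $J_t=y_{tt}=\pm h$ at $\zeta=0$. Thus $J>0$ for $\pm t>0$ near $0$.

The signed distance $d=\sqrt{x^2+y^2}-1$ satisfies $d=0$ and $d_t=J=0$ on $\{t=0\}$, and $d_{tt}(0)=\pm h$. Hence $d=\pm t^2(\frac h2+O(|\zeta|))$. The polar angle of $(x,y)$ and the function $t\sqrt{\pm d/t^2}$ are therefore analytic coordinates near $\zeta=0$. Consequently $(x,y)$ maps a neighbourhood of $0$ in $\{\pm t\ge0\}$ homeomorphically onto a neighbourhood of $(0,1)$ in $\{\pm d\ge0\}$. This defines $w$ on each side of the circle, with gradient $(p,q)$ continuous up to it. By Lemma \ref{glue}, $w$ is a viscosity solution.

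At $s=0$ we have $L^\pm=L\mp hI$, where $L=\diag(1-b,1,\dots,1)$. Since
\[
\sigma_i(L)=\binom{n-2}{i-1}\Big(\frac{n-1}i-b\Big)>0\quad\text{for }1\le i\le k-2,
\]
both $L^\pm$ lie in $\Gamma_{k-2}^+$ near $s=0$ if $h$ is small. Finally, the one-sided first variation of $g$-area along $f\nu$, for $0\le f\not\equiv0$ of compact support, is $-\int_\Sigma fw^{-n}\tr L^+\,d\Hn<0$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

\begin{proof}[Proof of (i)]
Let $Z$ solve \eqref{HL} with the data
\[
x=s^m,\qquad y=0,\qquad q=-1+s^2,
\]
and with $p$ and $w$ determined on $\{t=0\}$ by the analytic ODE
\[
p_s=\gamma x_s,\qquad w_s=px_s,\qquad p(0)=0,\quad w(0)=1 .
\]
Then $y=y_t=J=0$ on $\{t=0\}$. We will show that
\begin{equation}\label{pos}
J>0\quad\text{and}\quad y>0\qquad\text{for }t>0\text{ and }|\zeta|\text{ small}.
\end{equation}
Let $\kappa_0$ be the value of $\kappa$ at $\zeta=0$. There we also have $\gamma=b/2$, $\partial_p\gamma=0$ and $\partial_q\gamma=-b$.\medskip

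\noindent\textbf{Step 1:} We construct a reference solution. Let $\hat Z$ solve \eqref{HL} with the data $x=y=p=0$, $w=1$, $q=-1+s$. On $\{t=0\}$ we have $\hat x_t=1/\kappa$ and $\hat y_t=0$, and \eqref{yeq} gives $\hat y_{tt}=-bq/\kappa^2$. With $q$ and $\kappa$ evaluated at $(s,0)$, it follows that
\[
\hat x=\frac t\kappa+O(t^2),\qquad\hat y=-\frac{bq}{2\kappa^2}t^2+O(t^3),\qquad\hat J=\frac b{2\kappa^3}t^2+O(t^3).
\]
The map $Z^0(\zeta)=\hat Z(\zeta^2)$ also solves \eqref{HL}, and $J^0=4|\zeta|^2\hat J(\zeta^2)$. Hence, near $0$,
\begin{equation}\label{Z0}
\begin{gathered}
x^0=\kappa_0^{-1}\Im\zeta^2+O(|\zeta|^4),\qquad\gamma^0=\tfrac b2-b\Re\zeta^2+O(|\zeta|^4),\\
y^0=\frac b{2\kappa_0^2}(\Im\zeta^2)^2\big(1+O(|\zeta|^2)\big),\qquad J^0\ge c\,s^2t^2|\zeta|^2 .
\end{gathered}
\end{equation}

\noindent\textbf{Step 2:} We expand the difference. A superscript $1$ denotes the value of a quantity for $Z$ minus its value for $Z^0$. On $\{t=0\}$ we have $Z^1=(1,0,\frac b2,0,0)s^m+O(s^{m+1})$. The lowest order homogeneous part of $Z^1$ solves \eqref{HL} with coefficients frozen at $\zeta=0$, so it is determined by its values on $\{t=0\}$. Therefore
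\[
Z^1=\big(\Re\zeta^m,\ 0,\ \tfrac b2\Re\zeta^m,\ -\kappa_0\Im\zeta^m,\ 0\big)+O(|\zeta|^{m+1}),
\]
and $\gamma^1=b\kappa_0\Im\zeta^m+O(|\zeta|^{m+1})$.

For holomorphic $f$ and $g$ we have $\{\Re f,\Re g\}=\{\Im f,\Im g\}=\Im(f'\overline{g'})$. Subtracting the equations \eqref{yeq} for $Z$ and $Z^0$ thus gives
\[
\operatorname{div}(\kappa\nabla y^1)=-4mb\Im(\bar\zeta\zeta^{m-1})+O(|\zeta|^{m+1}),\qquad y^1=y^1_t=0\ \text{ on }\{t=0\}.
\]
Solving this Cauchy problem to leading order,
\begin{equation}\label{y1}
y^1=\frac b{\kappa_0}\Big(\Im\zeta^2\,\Re\zeta^m-\frac2{m+2}\Im\zeta^{m+2}\Big)+O(t^2|\zeta|^{m+1}).
\end{equation}
In $J^1=\{x^0,y^1\}+\{x^1,y^0\}+\{x^1,y^1\}$, the first term of \eqref{y1} cancels the leading part of $\{x^1,y^0\}$. Since $J^1$ is analytic and vanishes on $\{t=0\}$, we are left with
\begin{equation}\label{J1}
J^1=\frac{4b}{\kappa_0^2}|\zeta|^2\Im\zeta^m+O(t|\zeta|^{m+2}).
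\end{equation}

\noindent\textbf{Step 3:} We prove \eqref{pos}. Let $t>0$. Since $m\equiv1\pmod4$, we have $\Im\zeta^m\ge ct|\zeta|^{m-1}$ in narrow sectors about the rays $\arg\zeta=0,\frac\pi2,\pi$. In these sectors $J^1>0$ by \eqref{J1}, and $J^0\ge0$. Outside them $J^0\ge c|\zeta|^6$, which dominates $J^1=O(|\zeta|^{m+2})$ because $m\ge5$. So $J>0$.

Similarly, \eqref{y1} gives $y^1\ge c|\zeta|^{m+2}$ in a narrow sector about $\arg\zeta=\frac\pi2$, and $y^0\ge0$. Outside this sector $y^0\ge ct^2|\zeta|^2$, which dominates $y^1=O(t^2|\zeta|^m)$. So $y>0$.\medskip

\noindent\textbf{Step 4:} We conclude. Consider $(x,y)$ on a small closed half-disc $\{|\zeta|\le\rho,\ t\ge0\}$. It maps the diameter bijectively onto $[-\rho^m,\rho^m]\times\{0\}$, and the rest of the half-disc into $\{y>0\}$. The image of the boundary therefore winds once about each point of $\{y>0\}$ near the origin. As $J>0$ in the interior, each such point has exactly one preimage. By compactness, the inverse map is continuous up to $\{y=0\}$.

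We obtain a solution $w$ of \eqref{MA} in an upper half-disc, whose gradient $(p,q)$ is continuous up to $\{y=0\}$. On this line $w_y=q=-1+|x|^{2/m}$ and $w_0'=p$. For $x\neq0$ we have $w_0''=p_s/x_s=\gamma$, which is continuous at $x=0$. Hence $w_0\in C^2$ and $\mathcal P(\alpha)=\frac b2(\alpha^2-q^2)$. Extend $w$ evenly in $y$. Then $\nabla_\nu w^\pm=\pm q$, and Lemma \ref{glue} applies.
\end{proof}

\begin{proof}[Proof of (ii)]
For $w=w(r)$, put $\rho=\ln r$, $z=w/r$, $q=w'$, $\tau=q^2/2$ and
\[
\mathcal B=c_2\tau^{k-2}q\big(\tfrac b2q-z\big),\qquad\mathcal D=1-\binom nk\tau^k+bc_2\tau^{k-1}zq .
\]
The eigenvalues of $B$ are $b\tau-ww''$ and $b\tau-zq$, and $c_2(b^2-c_*)=\binom nk$. So \eqref{MA} holds if $\mathcal B>0$ and $-ww''\mathcal B=\mathcal D$. Any trajectory of the polynomial system
\[
\dot\rho=z\mathcal B,\qquad\dot z=(q-z)z\mathcal B,\qquad\dot q=-\mathcal D
\]
along which $z,\mathcal B>0$ therefore gives a solution $w=rz$.

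Define $q_*>0$ by $\binom nk(q_*^2/2)^k=1$. Fix $z_1>0$ so small that for $0\le z\le z_1$:
\begin{itemize}
\item $\mathcal D\ge\frac12$ if $|q|\le q_*/2$, and $\mathcal D<0$ if $|q|=2q_*$;
\item $\mathcal B\ge c>0$ and $|q|\ge2z$ if $q_*/2\le|q|\le2q_*$.
\end{itemize}
For small $z_0>0$, follow the trajectory forwards from $(\rho,z,q)=(0,z_0,0)$, and the trajectory backwards from $(0,z_0,2z_0/b)$.

Along each of them, $|q|$ increases to $q_*/2$ within time $q_*$. During this time $0<z\le Cz_0\le z_1$ by Gronwall's inequality. Also $\mathcal B>0$ after the initial instant: on the first trajectory $q<0$, and on the second $\frac b2q-z$ has positive derivative in the direction of travel whenever it vanishes. Afterwards $|q|$ remains in $[q_*/2,2q_*]$ and $z$ decays exponentially. Hence $\rho$ tends monotonically to finite limits, $\ln R_2>0$ on the first trajectory and $\ln R_1<0$ on the second.

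Together the two trajectories define a positive Lipschitz function $w$ on $(R_1,R_2)$ which tends to zero at both ends and solves \eqref{MA} for $r\ne1$. On $\{r=1\}$ we have $w_0=z_0$ and $\mathcal P(\alpha)=\frac b2\alpha^2-z_0\alpha$. The roots are $\nabla_\nu w^+=0$ and $\nabla_\nu w^-=2z_0/b$, so $w$ is a viscosity solution by Lemma \ref{glue}.

Finally, at small times $t>0$ on the first trajectory, $q\sim-t$ and $\dot\rho\sim ct^{2k-3}$. Thus $r-1\sim c|w'|^{2k-2}$, which is the stated behaviour.
\end{proof}

\end{document}
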